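\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0
\hbox to 0pt{\mathchardef\nn=12854\hss$#1\nn$\kern1.4\wd0\hss}
\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0 \hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\notind{}}}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}

\title{Reducing stable forking dependence to short circuits}
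\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Mutchnik: in supersimple theories of finite rank, instability of the forking relation over a base, between types of rank $n$, is detected by a finite list of pregeometries.

The original proof rests on an existential form of a result of Peretz, obtained from a doubly extremal counterexample, and on an analysis of forking by labeled trees. We replace the first by a greedy choice of at most $n$ parameters. We replace the second by one rank inequality, which shows that a circuit meets at most $n^2+1$ terms of a suitable witness to instability.
\end{abstract}

\section{Introduction}

Forking independence was introduced by Shelah (\cite{Sh90}) as a tool for classifying the models of stable theories. Its reach turned out to be much wider. Kim (\cite{Kim98}) shows that it is symmetric in every \textit{simple} theory, and Kim and Pillay (\cite{KP97}) find in the independence theorem a substitute for the uniqueness of nonforking extensions. Hart, Kim and Pillay proposed to explain this resemblance by the following statement (see \cite{Kim01}).

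\begin{conjecture}\label{sfc}
\emph{(Stable forking conjecture)} Whenever a complete type in a simple theory forks over a subset of its domain, it contains an instance of a stable formula that forks over that subset.
\end{conjecture}

Kim (\cite{Kim01}) confirms this for one-based theories that eliminate hyperimaginaries. Peretz (\cite{Per06}) and Brower (\cite{Bro12}) obtain results over a base in $\SU$-rank $2$, and Palac\'in and Wagner (\cite{PW13}) prove that the forking \textit{relation} is stable in supersimple CM-trivial theories. In general the conjecture is false: Freitag and Mutchnik (\cite{FM26}) construct a supersimple theory in which the forking relation has the order property. Their example has infinite rank, and they ask what happens in finite rank.

In finite rank one can bring in geometric stability theory. Forking there is controlled by types of rank $1$, on which algebraic closure is a pregeometry, so instability of the forking relation must be visible in these pregeometries. Mutchnik shows that in each rank there are only finitely many configurations to look for.

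\begin{theorem}[Mutchnik, {\cite[Theorem 1]{Mut26}}]\label{main}
To each $n<\omega$ one can assign a \emph{finite} set $\mathcal{G}_n$ of infinite pregeometries so that, for every supersimple theory $T$ of finite rank, these conditions are equivalent:
\begin{itemize}
\item The forking relation of $T$ is stable over a base between types of rank $n$.
\item There is no embedding of a member of $\mathcal{G}_n$ into the pregeometry of a partial type of $\SU$-rank $1$ over a finite set.
\end{itemize}
\end{theorem}

The purpose of this paper is to give a simpler proof. We keep the plan of \cite{Mut26}, the only earlier proof known to us. One first reduces to a witness to instability whose terms are tuples of elements of rank $1$. One then finds a witness which is a Morley sequence over a parameter of rank at most $n^2$. Finally, one shows that such sequences carry only finitely many pregeometries. The first step is standard, and the simplifications are in the other two.

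For the second step, Mutchnik proves an existential version, in all ranks, of a rank-$3$ statement of Peretz (\cite[Lemma 1]{Mut26}). He minimizes one rank over all witnesses and all bases, maximizes the rank of a limit type subject to this, and reaches a contradiction in each of two cases. An argument with canonical bases of limit types then completes the step (\cite[Proposition 1]{Mut26}). We work directly with any given witness. As in \cite{PW13}, we view it as a tuple $a$ that cuts an indiscernible sequence in two, forking with the terms on one side only. We keep naming terms that fork with $a$, \textit{from either side of the cut}, until there are none left. This takes at most $n$ steps, after which the independence theorem produces the sequence we want. That use of the independence theorem comes from Case 2 of Mutchnik's lemma, with a precedent in \cite{Per06}, and the independent choice of the copies of $a$ comes from his proposition. Drawing parameters from both sides of the cut is what removes the extremal choices, the cases and the limit types.

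For the third step, Mutchnik refines a multi-experiment identifiability argument based on \cite{OPPS22}. He attaches a labeled tree to the sequence and uses paths in the tree to compute the dimension of every finite set (\cite[Lemma 2]{Mut26}). We look only at circuits. Over the parameter, a circuit has a separate dependence inside each term that it meets, so it meets at most $n^2+1$ terms. Since circuits determine a pregeometry, finiteness follows.

The paper is organized as follows. Section \ref{prelim} fixes conventions, lists the textbook facts we use, and proves the standard reduction to rank $1$. Section \ref{greedy} carries out the second step (Lemma \ref{morley}). Section \ref{circuits} carries out the third (Lemma \ref{short}) and deduces Theorem \ref{main}. Section \ref{length} comments on the cardinality of the pregeometries. No result of \cite{Mut26} or \cite{Per06} is used.

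\section{Preliminaries}\label{prelim}

Throughout, $T$ is supersimple of finite rank, and $a,b,c,d$ denote finite tuples. We make explicit two conventions that are also needed in \cite{Mut26}.

First, we work in $\mathbb{M}^{\mathrm{eq}}$, for $\mathbb{M}$ a monster model of $T$, and write $\acl$ for $\acl^{\mathrm{eq}}$.\footnote{The reduction to rank $1$ requires imaginaries. For an equivalence relation with infinitely many classes, all infinite, the generic type is orthogonal to every rank-$1$ type of real tuples.} Second, the pregeometries of \cite{Mut26} are indexed by a cardinal $\kappa$ large enough for the Erd\H{o}s--Rado theorem over a finite set, which presupposes a bound on the size of the language. So we fix an arbitrary infinite cardinal $\lambda$, consider theories with $|T|\leq\lambda$, and put $\kappa=\beth_{(2^\lambda)^+}$. The choice of $\lambda$ affects only the length of the pregeometries; see Section \ref{length}.

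Besides the basic calculus of forking, we use the following.

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}
\item[(a)] \emph{(Rank.)} We have $\SU(ab/C)=\SU(a/Cb)+\SU(b/C)$. Also, $a\ind_C B$ if and only if $\SU(a/CB)=\SU(a/C)$.

\item[(b)] \emph{(Chain condition.)} If $I=\{c_i\}_{i<\omega}$ is $C$-indiscernible, $B\supseteq C$ and $B\ind_C c_0$, then there is $B'\equiv_{Cc_0}B$ such that $B'\ind_C I$ and $I$ is $B'$-indiscernible.

\item[(c)] \emph{(Canonical bases.)} For any $a$ and any set $X$, there is $c\in\acl(X)$ with $a\ind_c X$, such that $c\in\acl(E)$ for every set $E$ satisfying $a\ind_c E$ and $a\ind_E c$.

\item[(d)] \emph{(Independence theorem.)} Let $D=\acl(D)$, let $\{b_j\}_{j\in J}$ be independent over $D$, and let the types $p_j\in S(Db_j)$ be nonforking extensions of a single type in $S(D)$. Then $\bigcup_j p_j$ has a realization $a$ with $a\ind_D\{b_j\}_{j\in J}$.

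\item[(e)] \emph{(Extraction.)} Given a finite set $C$ and a sequence of length $\kappa$ of finite tuples of the same sort, there is a $C$-indiscernible sequence of length $\kappa$, each finite subsequence of which has the same type over $C$ as some finite subsequence of the given one.
\end{enumerate}
\end{fact}

See \cite{Wag00} or \cite{Kim14}. Parts (c) and (d) are the results of \cite{HKP00} and \cite{KP97}, combined with elimination of hyperimaginaries in supersimple theories (\cite{BPW01}). In (c), one takes for $c$ a code for a finite part of $\mathrm{Cb}(a/\acl(X))$ over which $\tp(a/\acl(X))$ does not fork.

\medskip
\textbf{Stability of the forking relation:} It is convenient to have a name for the witnesses to instability.

\begin{definition}
An infinite sequence $\{a_i,b_i\}_{i\in I}$ is a \emph{ladder of rank $n$ over $C$} if all the $a_i$ and $b_i$ have $\SU$-rank at most $n$ over $C$, and
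\[
a_i\nind_C b_j\iff i>j.
\]
It is an \emph{indiscernible ladder} if it is also $C$-indiscernible. As in \cite{Mut26}, \emph{the forking relation is stable over a base between types of rank $n$} if there is no indiscernible ladder of rank $n$ over any set.
\end{definition}

By compactness, an indiscernible ladder can be reindexed by any infinite linear order. By Fact \ref{facts}(a), $a\nind_C b$ says that $\SU(ab/C)<\SU(a/C)+\SU(b/C)$. So if $C\subseteq B$ and $a_ib_j\ind_C B$ for all $i,j$, then being a ladder of rank $n$ over $C$ is the same as being one over $B$.

\medskip
\textbf{Pregeometries:} A \textit{pregeometry} is a set with a finitary closure operator satisfying exchange. It is determined by the dimensions of its finite subsets, and an \textit{embedding} is an injection preserving these dimensions. It is also determined by its \textit{circuits}, the minimal dependent sets. A circuit $Z$ is finite, has dimension $|Z|-1$, and has each of its elements in the closure of the others. When all singletons have dimension $1$, the relation $\dim\{s,t\}=1$ is an equivalence relation, and restricting to one representative of each class gives the \textit{simplification}. Replacing elements by their representatives does not change dimensions.

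The realizations of a partial type of $\SU$-rank $1$ over $C$ form a pregeometry under algebraic closure over $C$. By Fact \ref{facts}(a), the dimension of a finite set is its $\SU$-rank over $C$. We call an element $e$ with $\SU(e/C)=1$ a \textit{point over $C$}.

\medskip
\textbf{The reduction to points:} The next lemma is the finite-rank form of the decomposition of a type up to domination (compare \cite[Theorem 5.2.18]{Wag00}), and is quoted from the literature in \cite{Mut26}. For completeness we include a proof. It adapts the usual argument that a type of finite rank is nonorthogonal to a minimal type (see \cite[Chapter 2]{P96}).

\begin{lemma}\label{domination}
For any $a$ and $C$, there are $B\supseteq C$ with $a\ind_C B$, and a tuple $a^*$ of at most $\SU(a/C)$ points over $B$, such that for every set $X$,
\[
a\ind_B X\iff a^*\ind_B X.
\]
\end{lemma}

\begin{proof}
Consider the pairs $(B,a^*)$ where $B\supseteq C$, $a\ind_C B$, and $a^*$ is a possibly empty $B$-independent tuple of points over $B$ lying in $\acl(Ba)$. The length of $a^*$ is $\SU(a^*/B)\leq\SU(a/C)$, so we may choose a pair maximizing it. The implication from left to right is clear.

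If the converse fails, then among the sets $X\supseteq B$ with $a^*\ind_B X$ and $a\nind_B X$, take one with $\SU(a/X)$ largest. Let $c\in\acl(X)$ be given by Fact \ref{facts}(c). As $a\nind_B X$, we have $c\notin\acl(B)$. So there is $E\supseteq B$ with $\SU(c/E)=1$, and by extension we may take $E\ind_{Bc}a$. Transitivity gives $a\ind_c E$ and $a^*\ind_B Ec$.

Since $c\notin\acl(E)$, the choice of $c$ gives $a\nind_E c$. Hence $c\in\acl(Ea)$, and
\[
\SU(a/E)>\SU(a/Ec)=\SU(a/c)=\SU(a/X).
\]
As $a^*\ind_B E$, the choice of $X$ forces $a\ind_B E$. Then $(E,a^*c)$ is one of the pairs considered above, contradicting the maximality of the length of $a^*$.
\end{proof}

We apply this to ladders in the same way as \cite[Fact 3]{Mut26}.

\begin{lemma}\label{points}
If there is an indiscernible ladder of rank $n$ over some set, then there is one over a finite set $C$ in which every $a_i$ and $b_i$ is an $n$-tuple of points over $C$, possibly with repetitions.
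\end{lemma}

\begin{proof}
Let $\{a_i,b_i\}_{i<\omega}$ be an indiscernible ladder of rank $n$ over $A$. Apply Lemma \ref{domination} to $a_0$ and $A$, obtaining $B$ and $a^*$. Moving $Ba^*$ over $Aa_0$, we may assume $B\ind_A a_0b_0$. By Fact \ref{facts}(b), we may further assume that the ladder is $B$-indiscernible and independent from $B$ over $A$. It is then a ladder over $B$. Choose $a_i^*$ with $a_ia_i^*\equiv_B a_0a^*$. By Ramsey's theorem, compactness and an automorphism over $B$, this can be done with $\{a_ia_i^*b_i\}_{i<\omega}$ indiscernible over $B$. Now $\{a_i^*,b_i\}_{i<\omega}$ is an indiscernible ladder of rank $n$ over $B$.

Do the same to the $b_i$ in this new ladder. The resulting base $B'$ is independent from the $a_i^*$ over $B$, so their entries remain points. We obtain an indiscernible ladder $\{a_i^*,b_i^*\}_{i<\omega}$ over $B'$, made of tuples of at most $n$ points.

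By supersimplicity, take a finite $C\subseteq B'$ with $a_0^*b_0^*a_1^*b_1^*\ind_C B'$. By indiscernibility, $a_i^*b_j^*\ind_C B'$ for all $i,j$. So we have an indiscernible ladder over $C$ whose entries are points over $C$. The tuples are nonempty, since forking occurs, and we repeat entries to bring their lengths up to $n$.
\end{proof}

\section{A greedy substitute for Peretz's theorem}\label{greedy}

The terms of an indiscernible ladder may satisfy dependences involving very many of them at once, and nothing bounds this number in advance. The following lemma trades the ladder for one in which all dependence between terms is due to a single parameter of small rank. It takes the place of Lemma 1 and Proposition 1 of \cite{Mut26}, and unlike them it leaves the base unchanged.

\begin{lemma}\label{morley}
Let $\{a_i,b_i\}_{i\in\mathbb{Q}}$ be an indiscernible ladder of rank $n$ over a finite set $C$. Then there are a finite tuple $d$ with $\SU(d/C)\leq n^2$, and a ladder $\{a'_i,b'_i\}_{i<\kappa}$ over $C$ with $a'_i\equiv_C a_0$ and $b'_i\equiv_C b_0$, such that $\{a'_ib'_i\}_{i<\kappa}$ is independent and indiscernible over $Cd$.
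\end{lemma}

\begin{proof}
Start with $d$ empty. As long as there is some $j\neq0$ with $a_0\nind_{Cd}b_j$, append one such $b_j$ to $d$. Each step lowers $\SU(a_0/Cd)$, so we stop after at most $n$ steps. At that point $\SU(d/C)\leq n^2$, and for $D:=\acl(Cd)$,
\[
a_0\ind_D b_j\quad\text{for all }j\neq0.
\]
Take a rational $\varepsilon>0$ such that $[-\varepsilon,\varepsilon]$ contains none of the indices used. The sequence $\{b_j\}_{|j|\leq\varepsilon}$ is indiscernible over $Cd$, hence over $D$, so $b_{-\varepsilon}\equiv_D b_\varepsilon$. Put
\[
p(x,y):=\tp(a_0b_{-\varepsilon}/D),\qquad q(x,y):=\tp(a_0b_\varepsilon/D).
\]
Note that $p$ implies $x\nind_C y$, while $q$ implies $x\ind_C y$.

Let $\{b'_j\}_{j<\kappa}$ be a $D$-independent sequence of realizations of $\tp(b_\varepsilon/D)$. Every $p(x,b'_j)$ and every $q(x,b'_j)$ is a nonforking extension of $\tp(a_0/D)$. So by Fact \ref{facts}(d) and extension, we can choose recursively, for $i<\kappa$,
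\[
a'_i\models\bigcup_{j<i}p(x,b'_j)\cup\bigcup_{j\geq i}q(x,b'_j)
\quad\text{with}\quad
a'_i\ind_D\{b'_j\}_{j<\kappa}\{a'_\ell\}_{\ell<i}.
\]
The first condition makes $\{a'_i,b'_i\}_{i<\kappa}$ a ladder over $C$. By the second, the family of all the $a'_i$ and $b'_j$ is independent over $D$, so the pairs $a'_ib'_i$ are independent over $Cd$. These properties depend only on the types of finite subsequences over $Cd$, so Fact \ref{facts}(e) lets us make the sequence $Cd$-indiscernible as well.
\end{proof}

\section{A circuit argument}\label{circuits}

Let $S:=\kappa\times\{1,\ldots,2n\}$. We call $\{i\}\times\{1,\ldots,2n\}$ the $i$th \textit{row} of $S$, and split it into
\[
A_i:=\{i\}\times\{1,\ldots,n\},\qquad B_i:=\{i\}\times\{n+1,\ldots,2n\}.
\]
For a family $\{e_s\}_{s\in S}$ and $Z\subseteq S$, write $e_Z$ for $\{e_s\}_{s\in Z}$. A family of points over $C$ \textit{induces} a pregeometry on $S$, in which $\dim Z=\SU(e_Z/C)$ for finite $Z$. The next lemma takes the place of Lemma 2 of \cite{Mut26}.

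\begin{lemma}\label{short}
Let $\{e_s\}_{s\in S}$ be a family of points over $C$ whose rows form an independent sequence of tuples over $Cd$. Then each circuit of the induced pregeometry meets at most $\SU(d/C)+1$ rows.
\end{lemma}

\begin{proof}
Let $Z$ be a circuit, and let $Z_1,\ldots,Z_k$ be its nonempty intersections with the rows. For $z\in Z_\ell$ we have $e_z\in\acl(Ce_{Z\setminus\{z\}})$. Since $e_{Z_\ell}\ind_{Cd}e_{Z\setminus Z_\ell}$, it follows that $e_z\in\acl(Cd\,e_{Z_\ell\setminus\{z\}})$. Thus $\SU(e_{Z_\ell}/Cd)\leq|Z_\ell|-1$ for every $\ell$, and
\[
|Z|-1=\SU(e_Z/C)\leq\SU(d/C)+\sum_{\ell=1}^k\SU(e_{Z_\ell}/Cd)\leq\SU(d/C)+|Z|-k.
\]
So $k\leq\SU(d/C)+1$.
\end{proof}

We can now write down $\mathcal{G}_n$, without reference to any theory.

\begin{definition}\label{Gn}
Let $\mathcal{P}_n$ be the set of pregeometries on $S$, with all singletons of dimension $1$, such that:
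\begin{enumerate}
\item[(i)] $\dim(A_i\cup B_j)<\dim A_i+\dim B_j$ if and only if $i>j$;
\item[(ii)] for every increasing bijection $f$ between finite subsets of $\kappa$, the map $(i,t)\mapsto(f(i),t)$ preserves dimensions;
\item[(iii)] every circuit meets at most $n^2+1$ rows.
\end{enumerate}
Let $\mathcal{G}_n$ consist of one simplification of each member of $\mathcal{P}_n$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
By (ii) and (iii), the circuits of a member of $\mathcal{P}_n$ are determined by those contained in the first $n^2+1$ rows. These rows have $2n(n^2+1)$ elements in all, so $\mathcal{G}_n$ is finite, with
\[
|\mathcal{G}_n|\leq 2^{2^{2n(n^2+1)}}.
\]
Its members are infinite, because by (i) the $B_j$ have pairwise distinct closures.

Suppose the simplification of some $P\in\mathcal{P}_n$ embeds into the pregeometry of a partial type of rank $1$ over a finite set $C$. For $s\in S$, let $e_s$ be the image of the representative of $s$. Then $\SU(e_Z/C)=\dim Z$ for all finite $Z\subseteq S$. By (i), $\{e_{A_i},e_{B_i}\}_{i<\kappa}$ is a ladder of rank $n$ over $C$, and Fact \ref{facts}(e) yields an indiscernible one. So the first condition of the theorem fails.

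Conversely, suppose there is an indiscernible ladder of rank $n$. Lemmas \ref{points} and \ref{morley} give a finite set $C$, a tuple $d$ with $\SU(d/C)\leq n^2$, and a ladder $\{a_i,b_i\}_{i<\kappa}$ over $C$ which consists of $n$-tuples of points over $C$ and is independent and indiscernible over $Cd$. Index its entries by $S$, so that $a_i=e_{A_i}$ and $b_i=e_{B_i}$. The induced pregeometry $P$ satisfies (i) because we have a ladder, (ii) by indiscernibility, and (iii) by Lemma \ref{short}. So $P\in\mathcal{P}_n$.

The $e_s$ realize at most $2n$ complete types over $C$, each of rank $1$. The disjunction of these types, taken in an imaginary sort containing the disjoint union of their sorts, is a partial type $\pi$ of rank $1$ over $C$. The map $s\mapsto e_s$ preserves dimensions. It is therefore injective on the simplification of $P$, and embeds this member of $\mathcal{G}_n$ into the pregeometry of $\pi$.
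\end{proof}

\section{The length of the pregeometries}\label{length}

A pregeometry on $\omega$ rows satisfying (i)--(iii) extends uniquely to one on $\kappa$ rows, since the axioms for a dimension function involve only finitely many rows at a time. So one finite list of finite matroids, on $n^2+1$ rows, describes $\mathcal{P}_n$ for every choice of $\lambda$. The number of rows matters only when we pass from a ladder to an indiscernible ladder.

This passage, which is made in the same way in \cite{Mut26}, does require $\kappa$ to be large relative to the language. One can see this from Freitag and Mutchnik's idea of encoding commutation in a division ring by intersections of subspaces (\cite{FM26}).

\begin{observation}
For every infinite cardinal $\mu$, some strongly minimal theory, in a sufficiently large language, has a ladder of rank $3$ and length $\mu$ over the empty set.
\end{observation}

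\begin{proof}
Take a division ring $K$ with elements $s_i,t_i$, for $i<\mu$, such that $s_it_j=t_js_i$ exactly when $i>j$. The division ring of fractions of the quantum algebra of this bipartite graph is one (\cite[Section 2]{FM26}). The theory of infinite left $K$-vector spaces is strongly minimal, and two tuples fork over the empty set exactly when their spans meet nontrivially. Let $a_i$ and $b_j$ be bases for the graphs, in $K^3\times K^3$, of the left-linear maps
\[
(x,y,z)\mapsto(y-xs_i,\ z,\ zs_i)\qquad\text{and}\qquad(x,y,z)\mapsto(0,\ xt_j,\ yt_j).
\]
These maps agree at $(x,y,z)$ if and only if $y=xs_i$, $z=xt_j$ and $x(t_js_i-s_it_j)=0$. There is a nonzero solution exactly when $i>j$.
\end{proof}

Finally, the number $n^2+1$ comes from naming up to $n$ whole terms in Lemma \ref{morley}, each of which may have rank $n$ while lowering the rank of $a_0$ by only $1$.

\begin{question}
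Does Theorem \ref{main} hold for the set $\mathcal{G}_n$ obtained by replacing $n^2+1$ in Definition \ref{Gn} with some bound linear in $n$?
\end{question}

\end{document}
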